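\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{ques}{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Sumsets and repeated consecutive differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the consecutive differences of a finite set $A\subset\R$ have multiplicities $\mu_1\ge\mu_2\ge\cdots$, and put $L=\sum_j j\mu_j$. We prove that
$$|A+B|\ge |B|+L\sqrt{\frac{|B|}{|B|+L}}$$
for every finite nonempty $B\subset\R$. Together with $|A+B|\ge|A|$, this gives the right order of magnitude for all multiplicities and all sizes of $B$. For $|B|\ge L\log_2(2L)$ we find the exact minimum, which is $|B|+L$. We also show that an $n$-element set with $k$ distinct consecutive differences can have as few as $k\,n^{1/2+o(1)}$ sums, which is best possible, whenever $n^{1/2}\le k\le n^{0.87}$.
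\end{abstract}

\section{Introduction}

For finite nonempty sets $A,B\subset\R$ we write $A+B=\{a+b:a\in A,\ b\in B\}$. The \emph{consecutive differences} of $A=\{a_1<\cdots<a_n\}$ are the numbers $a_{i+1}-a_i$, and $A$ is \emph{convex} if they are strictly increasing. The notation $x\ll y$ means $x\le Cy$ for an absolute constant $C$, and $x\asymp y$ means $x\ll y\ll x$.

Erd\H{o}s conjectured that a convex set has a nearly quadratic sumset. After a first result of Hegyv\'ari \cite{He}, Elekes, Nathanson and Ruzsa \cite{ENR} proved that $|A+B|\gg|A||B|^{1/2}$ for convex $A$. For $B=\pm A$ larger exponents are known, see for instance Schoen and Shkredov \cite{SchSh}. Ruzsa, Shakan, Solymosi and Szemer\'edi \cite{RSSS}, following \cite{So}, showed that
\begin{equation}\label{old}
|A+B|\gg|A||B|^{1/2}
\end{equation}
already holds when the consecutive differences of $A$ are distinct, and that this is sharp up to the constant when $|A|=|B|$.

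Two extensions of \eqref{old} allow repetitions. If $A$ has $k$ distinct consecutive differences, then the argument of Balog, Granville and Solymosi \cite[Theorem 1]{BGS} gives
\begin{equation}\label{bgs}
|A+B|\ge (k-1)\sqrt{|B|/2}.
\end{equation}
If no consecutive difference occurs more than $\mu$ times, then Ruzsa and Solymosi \cite{RS} obtain from the crossing lemma that
\begin{equation}\label{rs}
|A+B|\gg|A|\sqrt{|B|/\mu}.
\end{equation}
Li and Shakan \cite{LiSha} treat tuples of consecutive differences.

We remove the hypothesis on $A$ and find the optimal dependence on all the multiplicities at once. Suppose that the consecutive differences of $A$ take $k$ values, with multiplicities $\mu_1\ge\cdots\ge\mu_k$, and define
$$L(A)=\mu_1+2\mu_2+\cdots+k\mu_k.$$
This is the smallest diameter of a set of integers with the same multiplicities.

\begin{theorem}\label{main}
Let $A,B\subset\R$ be finite and nonempty, and let $L\le L(A)$ be a positive integer. Then
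\begin{equation}\label{new}
|A+B|\ge|B|+L\sqrt{\frac{|B|}{|B|+L}}\ge\sqrt{|B|L}.
\end{equation}
If $|B|\ge L\log_2(2L)$, then
\begin{equation}\label{exact}
|A+B|\ge|B|+L.
\end{equation}
In particular, if $A$ has $n\ge2$ elements and distinct consecutive differences, and $|B|\ge n^2\log_2n$, then $|A+B|\ge|B|+\binom n2$.
\end{theorem}

Since $L(A)\ge\binom{k+1}2$ and $L(A)\ge(|A|-1)^2/(2\mu_1)$, Theorem~\ref{main} contains \eqref{old}, \eqref{bgs} and \eqref{rs}. It can beat the last two by a power. For example, if half of the consecutive differences are equal and the rest take $\sqrt n$ values equally often, they give $n^{1/2}|B|^{1/2}$, while \eqref{new} gives $n^{3/4}|B|^{1/2}$. The crossing argument of \cite{RS}, applied to differences of comparable multiplicity, would recover $\sqrt{|B|L}$ up to a logarithm. Theorem~\ref{main} has no such loss, and the next theorem shows that nothing more can be deduced from the multiplicities, apart from constants.

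\begin{theorem}\label{sharp}
Let $\mu_1\ge\cdots\ge\mu_k$ and $m$ be positive integers, and put $n=1+\sum_j\mu_j$ and $L=\sum_jj\mu_j$. Let $f$ be the least value of $|A+B|$, where $|B|=m$ and $A$ has $k$ distinct consecutive differences occurring at least $\mu_1,\dots,\mu_k$ times respectively. Then
$$f\asymp n+m+\sqrt{mL},$$
and $f=m+L$ if $m\ge L\log_2(2L)$. When every $\mu_j$ is $1$, the same holds with $A$ restricted to $n$-element sets with distinct consecutive differences.
\end{theorem}

The proof of Theorem~\ref{main} has two steps. On the circle we refine the count of short arcs in \cite{RSSS,BGS} to the inequality $|A+B|^2\ge|B|L(A)$, in which equality can occur. We then reduce modulo the diameter of $A$, as in Lev and Smeliansky \cite{LS}, and apply this inequality to each level set of the projection of $B$. Level sets were used in this way by Ruzsa \cite{Ru}.

In the last section we turn to the case $B=A$. An $n$-element set with $k$ distinct consecutive differences has $|A+A|\ge k\sqrt{n/2}$. An example in \cite{BGS} shows that this is the right order when $k\asymp\sqrt n$, that is, for bounded doubling. We show that it remains so for sets whose doubling is a power of $n$.

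\begin{theorem}\label{diag}
Let $n\ge2$ and $k$ be integers with $n^{1/2}\le k\le n^{0.87}$. There is a set $A\subset\R$ with $n$ elements and at least $k$ distinct consecutive differences such that
$$|A+A|\ll k\sqrt n\,(\log n)^{3/4}.$$
If $k\le n^{0.71}$, the logarithmic factor can be omitted.
\end{theorem}

These results leave two things open. We do not determine the smallest size of $A+A$ when \emph{all} the consecutive differences are distinct, which was asked in \cite{RSSS}. Also, for such sets and $|B|=o(|A|^2)$, we do not improve the leading constant $1/\sqrt2$ of \eqref{bgs}.

\section{Repeated consecutive differences}

\subsection*{Sets on the circle}

A finite nonempty set $A\subset\R/\Z$ cuts the circle into $|A|$ half-open arcs $(a,a+g]$, with $0<g\le1$. We define $L(A)$ as before from the multiplicities of the lengths $g$.

\begin{proposition}\label{circle}
For finite nonempty $A,B\subset\R/\Z$ we have $|A+B|^2\ge|B|\,L(A)$.
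\end{proposition}

Equality holds if $A$ has $\mu_j$ arcs of length $j/L$ for each $j$, where $L=\sum_j j\mu_j$, and $B$ is the subgroup of order $L$.

\begin{proof}
Put $S=A+B$, $N=|S|$ and $m=|B|$. By the \emph{size} of an arc we mean the number of points of $S$ in it. For each $b\in B$, the translates by $b$ of the arcs of $A$ partition the circle. Hence the sizes of all these translates, over all $b$, add up to $mN$.

For $y\ge1$ let $k_y=\#\{j:\mu_j\ge y\}$. Divide the arcs of $A$ into layers, so that layer $y$ consists of $k_y$ arcs of different lengths. We have
\begin{equation}\label{layers}
\sum_y\binom{k_y+1}2=\sum_y\sum_{j\le k_y}j=L(A).
\end{equation}

Fix a layer $y$ and put $M=k_ym$. The $M$ translates $I+b$, with $I$ in this layer and $b\in B$, are distinct, because the length determines $I$ and the initial point then determines $b$. Each has both endpoints in $S$, and is therefore determined by its initial point and its size. So at most $N$ of them have any given size, and the sum of their sizes is at least $\sum_{i=1}^M\lceil i/N\rceil$. If $M\equiv r\pmod N$ with $0\le r<N$, then
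$$\sum_{i=1}^M\Big\lceil\frac iN\Big\rceil=\frac{M^2}{2N}+\frac M2+\frac{r(N-r)}{2N}\ge\frac{m^2}N\binom{k_y+1}2,$$
where we used $m\le N$. Summing over $y$ and applying \eqref{layers} gives $mN\ge m^2L(A)/N$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}

For $0\le x<1$ let
$$\Phi(x)=x^2+x^4+x^8+x^{16}+\cdots.$$
Both parts of the theorem will come from one inequality.

\begin{proposition}\label{phi}
Let $A,B,L$ be as in Theorem~\ref{main}, and write $|A+B|=|B|+\delta L$. If $\delta<1$, then $|B|\le L\,\Phi(\delta)$.
\end{proposition}

\begin{proof}
After translating $A$ and dilating both sets, we may assume that $\min A=0$ and $\max A=1$. The arcs of the image $\bar A\subset\R/\Z$ are then the gaps of $A$, so $L(\bar A)=L(A)$.

For $y\ge1$ let $B_y$ be the set of residue classes modulo $1$ containing at least $y$ elements of $B$, and define $S_y$ in the same way from $A+B$. Put $\beta_y=|B_y|$ and $\sigma_y=|S_y|$, so that $\sum\beta_y=|B|$ and $\sum\sigma_y=|A+B|$. Clearly $S_y\supset\bar A+B_y$. Since $0,1\in A$, we also have $S_{y+1}\supset B_y$. By Proposition~\ref{circle},
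\begin{equation}\label{two}
\sigma_y\ge\sqrt{\beta_yL},\qquad\sigma_y\ge\sigma_{y+1}\ge\beta_y.
\end{equation}

Set
$$x_t=\frac1L\sum_{y\ge t}(\sigma_y-\beta_y),\qquad z_t=\sqrt{\beta_t/L}.$$
Then $1>\delta=x_1\ge x_2\ge\cdots\ge0$. From \eqref{two} we get
$$Lx_t=\sigma_t+\sum_{y\ge t}(\sigma_{y+1}-\beta_y)\ge\sigma_t\ge Lz_t,$$
and therefore
\begin{equation}\label{rec}
z_t\le x_t,\qquad x_{t+1}=x_t-\frac{\sigma_t}L+\frac{\beta_t}L\le x_t-z_t+z_t^2.
\end{equation}

Fix $x\in[0,1)$. As $\Phi$ is convex and increasing, the function $z\mapsto z^2+\Phi(x-z+z^2)$ is convex on $[0,x]$. It equals $\Phi(x)$ at both endpoints, since $x^2+\Phi(x^2)=\Phi(x)$. Hence it is at most $\Phi(x)$ throughout. With \eqref{rec} this yields
$$\frac{\beta_t}L+\Phi(x_{t+1})\le\Phi(x_t).$$
Summing over $t$ gives $|B|/L\le\Phi(x_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $m=|B|$ and define $\delta$ as above. If $\delta\ge1$, then \eqref{exact} and the first inequality of \eqref{new} hold, so let $\delta<1$. Since $\Phi(\delta)\le\delta^2/(1-\delta^2)$, Proposition~\ref{phi} gives $\delta^2\ge m/(m+L)$. This is the first inequality of \eqref{new}. The second holds because, with $x=\sqrt{m/L}$,
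$$x+\frac1{\sqrt{1+x^2}}\ge x+\frac1{1+x}\ge1.$$

Next, $\delta L$ is an integer, so $\delta\le1-1/L$. This forces $L\ge2$, as $\Phi(0)=0$. With $t=\lceil\log_2L\rceil$ we find
$$\frac mL\le\Phi(1-1/L)\le(t-1)+\sum_{i\ge0}e^{-2^i}<\log_2(2L).$$
So $\delta<1$ is impossible when $m\ge L\log_2(2L)$, which proves \eqref{exact}. For the last assertion take $L=\binom n2$.
\end{proof}

\section{A construction for all multiplicities}

In this section we prove Theorem~\ref{sharp}. Every admissible set $A$ has $|A|\ge n$ and $L(A)\ge L$, so the lower bounds follow from Theorem~\ref{main} and $|A+B|\ge|A|$. If $A\subset\Z$ has the consecutive difference $j$ exactly $\mu_j$ times and $B=\{1,\dots,m\}$, then $|A+B|\le m+L$. It remains to show that $f\ll n+m+\sqrt{mL}$.

Let $u$ be the least power of two with $u\ge\max(2,n/m,\sqrt{L/m})$, so that
$$um\ll n+m+\sqrt{mL},$$
and take $B=\{0,u,2u,\dots,(m-1)u\}$.

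We first deal with the multiplicities that are at most $m$. List them as $\nu_1\ge\nu_2\ge\cdots$, continuing the list with zeros. Then $\sum\nu_i\le n$ and $\sum i\nu_i\le L$. Let block $s$ consist of the indices $i$ with $(s-1)u<i\le su$, and let $w_s=\nu_{(s-1)u+1}$ be the largest multiplicity in it. We have $w_1\le m$. For $s\ge2$, every $i$ in block $s-1$ satisfies $\nu_i\ge w_s$ and $2s-1<3+2i/u$. Consequently
\begin{equation}\label{length}
\sum_s(2s-1)w_s\le m+\frac1u\sum_i\Big(3+\frac{2i}u\Big)\nu_i\le m+\frac{3n}u+\frac{2L}{u^2}\le6m.
\end{equation}

Now walk along the integers from $0$, taking $uw_1$ steps of length $1$, then $uw_2$ steps of length $3$, and in general $uw_s$ steps of length $2s-1$. Let $[y]\in\{0,\dots,u-1\}$ be the residue of $y$ modulo $u$, and put
$$\psi(y)=y+2^{[y]-u-1}.$$
Let $A_0$ be the image under $\psi$ of the points visited.

A step of length $2s-1$ from residue $c$ to residue $c'$ produces the consecutive difference
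$$2s-1+2^{-u-1}(2^{c'}-2^c).$$
The step is odd and $u$ is even, so $c'\ne c$. This number therefore determines both $s$ and $c$. As $u$ is a power of two, the steps of length $2s-1$ start from each residue exactly $w_s$ times. Thus block $s$ receives $u$ consecutive differences of its own, each occurring $w_s$ times, which is enough.

Since $\psi(y)+u=\psi(y+u)$, the bound \eqref{length} shows that $A_0+B\subset\psi(\{0,\dots,7um-1\})$. Hence
$$|A_0+B|\le7um.$$

For each $j$ with $\mu_j>m$ choose a different number $g_j\in(0,1/2)$, and let
$$A_j=\{ut,\ ut+g_j:1\le t\le\mu_j\}.$$
The consecutive difference $g_j$ occurs $\mu_j$ times in $A_j$ and does not occur in $A_0$. Moreover $|A_j+B|\le2(\mu_j+m)\le4\mu_j$. Let $A$ be a union of translates of $A_0$ and of the sets $A_j$, lying in disjoint intervals. Then $A$ is admissible and $|A+B|\le7um+4n$.

Finally, if every $\mu_j$ is $1$, then $A=A_0$ has distinct consecutive differences, and we keep its first $n$ elements. This proves Theorem~\ref{sharp}. \qed

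\section{Many consecutive differences and few sums}

Ruzsa and Solymosi \cite{RS} used sets with many differences and few sums to build sets with distinct consecutive differences and $|A+A|\ll|A|^{2-c}$, where $c>0.1$. For Theorem~\ref{diag} we take the differences from the lattice simplices of Hennecart, Robert and Yudin \cite{HRY}, and fill up the set with points whose sums with the simplex are as few as Theorem~\ref{main} allows.

\subsection*{Lattice simplices}

Put
$$\Lambda=1+\sqrt2,\qquad\gamma=\frac{\log4}{\log\Lambda}=1.5728\ldots,\qquad\omega=\frac{\Lambda^{\sqrt2}}2=1.73\ldots.$$
Let $\Delta(d,s)$ be the set of $x\in\Z_{\ge0}^d$ with $x_1+\cdots+x_d\le s$. For even $d$ define
$$X_d=\Delta\Big(d,\frac d2\Big),\qquad U_d=\Delta\Big(d,\frac{\sqrt2-1}2\,d\Big)\subset X_d.$$
For fixed $s>0$, Stirling's formula shows that $|\Delta(d,sd)|$ has order $e^{dh(s)}d^{-1/2}$, where $h(s)=(1+s)\log(1+s)-s\log s$. A direct calculation gives
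$$h\Big(\frac{\sqrt2-1}2\Big)=\log\omega,\qquad h\Big(\frac1{\sqrt2}\Big)=\log\Lambda+\frac12\log\omega.$$
As $X_d+U_d\subset\Delta(d,d/\sqrt2)$ and $X_d+X_d\subset\Delta(d,d)$, we obtain
\begin{equation}\label{counts}
|U_d|\asymp\frac{\omega^d}{\sqrt d},\qquad|X_d+U_d|\ll\frac{(\Lambda\sqrt\omega)^d}{\sqrt d},\qquad|X_d+X_d|\le4^d=\Lambda^{\gamma d}.
\end{equation}

For an integer vector $v$ write $v=v^+-v^-$, where $v^+$ and $v^-$ are its positive and negative parts. We call a set $V\subset\Z^d\setminus\{0\}$ \emph{separated in} $X\subset\Z^d$ if $v^+,v^-\in X$ for all $v\in V$, and there is a homomorphism $\phi$ from $\Z^d$ to a finite cyclic group such that $\phi$ is constant on $V$ and $v\mapsto\phi(v^-)$ is injective on $V$.

\begin{lemma}\label{hash}
For every sufficiently large even $d$ there are a prime $p\asymp\Lambda^d/d$, homomorphisms $\phi,\phi':\Z^d\to\Z/p\Z$, and a set $V$ with $|V|\asymp p$, such that $V$ is separated in $X_d$ by $\phi$, and $\phi'$ is injective on $V$.
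\end{lemma}

\begin{proof}
Let $\alpha=1-1/\sqrt2$ and $t=\lfloor\alpha d\rfloor$. Let $D$ be the set of vectors $v$ with exactly $t$ positive and $t$ negative coordinates and with $v^+,v^-\in X_d$. The binary entropy of $2\alpha$ is $\log\Lambda-\alpha\log2$, so by Stirling's formula
$$M:=|D|=\binom dt\binom{d-t}t\binom{d/2}t^2\asymp\frac{\Lambda^{2d}}{d^2}.$$
The number of vectors in $D$ with a given positive part, or with a given negative part, is at most $\binom{d-t}t\binom{d/2}t\le\sqrt M$.

Choose a prime $p$ with $8\sqrt M\le p\le16\sqrt M$. For large $d$ we have $p>d$. Choose $\phi$ and $\phi'$ independently and uniformly at random. Call $v\in D$ \emph{bad} if some other $w\in D$ satisfies one of the conditions
\begin{enumerate}
\item[(i)] $\phi(w)=\phi(v)$ and $\phi'(w)=\phi'(v)$;
\item[(ii)] $\phi(w^+)=\phi(v^+)$ and $\phi(w^-)=\phi(v^-)$.
\end{enumerate}
For given $v\ne w$, condition (i) has probability $p^{-2}$. Condition (ii) has probability $p^{-2}$ if $w^+-v^+$ and $w^--v^-$ are linearly independent modulo $p$, and probability $p^{-1}$ otherwise.

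Fix $v$, and let us count the $w$ for which these two vectors are dependent. One of them vanishes for at most $2\sqrt M$ choices of $w$. In the remaining cases $w^--v^-\equiv c(w^+-v^+)$ for some $c\not\equiv0\pmod p$. Here $c$ is a quotient of two nonzero integers of absolute value at most $d/2$, so it has at most $d^2$ possible values. Once $c$ is given, each $w_i^--cw_i^+$ is known modulo $p$, which leaves at most one nonnegative and one negative value for $w_i$. These cases contribute at most $d^22^d$ vectors, and $d^22^d\le\sqrt M$ for large $d$ because $\Lambda>2$.

Thus $v$ is bad with probability at most $2M/p^2+3\sqrt M/p<1/2$. Fix $\phi,\phi'$ for which at least half of $D$ is not bad. Among these vectors there is a set $V$ of size at least $M/(2p)\gg p$ on which $\phi$ is constant. By (i), $\phi'$ is injective on $V$, and so $|V|\le p$. If $v,w\in V$ and $\phi(v^-)=\phi(w^-)$, then also $\phi(v^+)=\phi(w^+)$, and $v=w$ by (ii).
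\end{proof}

\subsection*{Passing to the real line}

\begin{lemma}\label{line}
There is an absolute constant $c>0$ with the following property. Let $U\subset X\subset\Z^r$ be finite and nonempty, and let $V$ be separated in $X$. Let $n,k$ be positive integers with
$$|U|\le n,\qquad2k\le n,\qquad k\le c\,|V|\sqrt{n/|U|}.$$
Then some set $A\subset\R$ with $n$ elements has at least $k$ distinct consecutive differences and satisfies
$$|A+A|\ll\frac n{|U|}\,|X+U|+\Big(\frac n{|U|}\Big)^{\gamma/2}(\log n)^2\,|X+X|.$$
\end{lemma}

\begin{proof}
Let $\phi:\Z^r\to\Z/q\Z$ separate $V$, and let $\theta$ be its value on $V$. Apply Lemma~\ref{hash} with the least permitted $d$ for which $p^2\ge n/|U|$. Then
\begin{equation}\label{pd}
p^2\asymp\frac n{|U|},\qquad|X_d+X_d|\ll(pd)^\gamma\ll\Big(\frac n{|U|}\Big)^{\gamma/2}(\log n)^2.
\end{equation}
Denote the resulting set and maps by $V_0,\phi_0,\phi_0'$, and the value of $\phi_0$ on $V_0$ by $\theta_0$.

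We work first in the group $\Gamma=\Z/p\Z\times\Z/q\Z\times\Z/p\Z\times\Z^r$. Define a homomorphism $F:\Z^d\times\Z^r\to\Gamma$ and two subsets of $\Gamma$ by
\begin{gather*}
F(x_0,x)=(\phi_0(x_0),\phi(x),\phi_0'(x_0),x),\\
P=F(X_d\times X),\qquad Q=\{(s,\phi(x),s',x):s,s'\in\Z/p\Z,\ x\in U\}.
\end{gather*}
Then $|Q|=p^2|U|\ge n$, and since $U\subset X$,
\begin{equation}\label{PQ}
|P+P|\le|X_d+X_d||X+X|,\qquad|P+Q|,\ |Q+Q|\le p^2|X+U|.
\end{equation}
Put $\tau=(\theta_0,\theta,0,0)$. To each $(v_0,v)\in V_0\times V$ attach the two points
$$z^-=F(v_0^-,v^-)\in P,\qquad z^+=F(v_0^+,v^+)-\tau\in P-\tau.$$
They share their first two coordinates, and these coordinates determine $(v_0,v)$. Their difference $z^+-z^-=(0,0,\phi_0'(v_0),v)$ is nonzero and also determines $(v_0,v)$.

Let $\xi_0,\dots,\xi_r$ be real numbers that are linearly independent over $\mathbb Q$. Representing residues by their least nonnegative values, define $\Psi:\Gamma\to\R$ by
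$$\Psi(s_1,s_2,s_3,x)=s_1+ps_2+\varepsilon(\xi_0s_3+\xi_1x_1+\cdots+\xi_rx_r).$$
Take $\varepsilon>0$ so small that the last term has absolute value less than $1/2$ on $P\cup(P-\tau)\cup Q$. Then $\Psi$ is injective on this set. Each of the three cyclic coordinates has two possible carries, so
\begin{equation}\label{carry}
|\Psi(Y)+\Psi(Z)|\le8|Y+Z|\qquad\text{for all finite }Y,Z\subset\Gamma.
\end{equation}

The two points $\Psi(z^-)$ and $\Psi(z^+)$ have the same nearest integer, and different choices of $(v_0,v)$ give different integers. The numbers $\Psi(z^+)-\Psi(z^-)$ are nonzero and distinct, so they have at least $|V_0||V|/2$ distinct absolute values. As $|V_0|\gg\sqrt{n/|U|}$, this is at least $k$ when $c$ is small enough.

Let $A_1$ be the union of $k$ of these pairs with distinct lengths. The two points of each pair are consecutive in $A_1$. Let $A_2$ consist of $n-2k$ points of $\Psi(Q)$, translated so that they lie to the right of $A_1$. The set $A=A_1\cup A_2$ has $n$ elements and at least $k$ distinct consecutive differences. By \eqref{carry},
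$$|A+A|\le24|P+P|+16|P+Q|+8|Q+Q|,$$
and the lemma follows from \eqref{pd} and \eqref{PQ}.
\end{proof}

\subsection*{Proof of Theorem \ref{diag}}

For bounded $n$ any set with distinct consecutive differences will do. So let $n$ be large, in which case $2k\le n$, and put $K=k/\sqrt n\ge1$.

Suppose first that $k\le n^{0.71}$. Let $u=\lceil K/c\rceil$, let $e_1,\dots,e_{2u}$ be the standard basis of $\Z^{2u}$, and take
$$X=\{0,e_1,\dots,e_{2u}\},\qquad U=\{0\},\qquad V=\{e_{u+i}-e_i:1\le i\le u\}.$$
The homomorphism given by $\phi(e_i)=\phi(e_{u+i})=i\bmod u$ separates $V$ in $X$. Lemma~\ref{line} yields a set with
$$|A+A|\ll nu+n^{\gamma/2}(\log n)^2u^2\ll nu\ll k\sqrt n,$$
because $u\ll n^{0.21}$ and $\gamma/2<0.787$.

In the general case take $X=X_r$, $U=U_r$, and $V$ from Lemma~\ref{hash} in dimension $r$. By \eqref{counts},
$$\frac{|V|}{\sqrt{|U|}}\asymp\Big(\frac\Lambda{\sqrt\omega}\Big)^rr^{-3/4}.$$
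Choose the least permitted $r$ for which $c|V|/\sqrt{|U|}\ge K$. Then
$$\Big(\frac\Lambda{\sqrt\omega}\Big)^r\asymp Kr^{3/4},\qquad r\ll\log n.$$
Since $\omega<\Lambda/\sqrt\omega$, we have $|U|\ll Kr^{3/4}$, so $|U|\le n$ and Lemma~\ref{line} applies. Using \eqref{counts} once more,
$$\frac n{|U|}\,|X+U|\ll n\Big(\frac\Lambda{\sqrt\omega}\Big)^r\ll k\sqrt n\,r^{3/4}$$
and
$$\Big(\frac n{|U|}\Big)^{\gamma/2}|X+X|\le\Big(\frac{\sqrt n\,\Lambda^r}{\sqrt{|U|}}\Big)^\gamma\ll(kr)^\gamma.$$
Therefore
$$|A+A|\ll k\sqrt n\,(\log n)^{3/4}+k^\gamma(\log n)^4.$$
Finally $k^{\gamma-1}\le n^{0.87\cdot0.573}\le n^{0.499}$, so the second term is negligible. \qed

\medskip

The construction stops being optimal when $k^\gamma$ overtakes $k\sqrt n$, slightly beyond $k=n^{0.87}$. The case $k=n-1$ of the following question is the one raised in \cite{RSSS}.

\begin{ques}
For which $k>n^{0.87}$ is there an $n$-element set of real numbers with at least $k$ distinct consecutive differences and $|A+A|\le k\,n^{1/2+o(1)}$?
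\end{ques}

\begin{thebibliography}{99}

\bibitem{BGS} A. Balog, A. Granville and J. Solymosi, Gaps between fractional parts, and additive combinatorics, arXiv:1410.8404.

\bibitem{ENR} G. Elekes, M. B. Nathanson and I. Z. Ruzsa, Convexity and sumsets, \emph{J. Number Theory} 83 (2000), 194--201.

\bibitem{He} N. Hegyv\'ari, On consecutive sums in sequences, \emph{Acta Math. Hungar.} 48 (1986), 193--200.

\bibitem{HRY} F. Hennecart, G. Robert and A. Yudin, On the number of sums and differences, \emph{Ast\'erisque} 258 (1999), 173--178.

\bibitem{LS} V. F. Lev and P. Y. Smeliansky, On addition of two distinct sets of integers, \emph{Acta Arith.} 70 (1995), 85--91.

\bibitem{LiSha} J. Li and G. Shakan, On distinct consecutive $r$-differences, arXiv:1708.03742.

\bibitem{Ru} I. Z. Ruzsa, Diameter of sets and measure of sumsets, \emph{Monatsh. Math.} 112 (1991), 323--328.

\bibitem{RSSS} I. Z. Ruzsa, G. Shakan, J. Solymosi and E. Szemer\'edi, On distinct consecutive differences, arXiv:1910.02159.

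\bibitem{RS} I. Z. Ruzsa and J. Solymosi, Sumsets of semiconvex sets, \emph{Canad. Math. Bull.} 65 (2022), 84--94.

\bibitem{SchSh} T. Schoen and I. D. Shkredov, On sumsets of convex sets, arXiv:1105.3542.

\bibitem{So} J. Solymosi, On distinct consecutive differences, arXiv:math/0503069.

\end{thebibliography}

\end{document}
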